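# Quantum Contracts Without a Trusted Party

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We first put the hostage exchange problem of Aoun and Tarifi in precise form: two parties swap verifiable quantum states, and an honest party must end with one of the two. Negligible error was recently shown to be impossible, even with a classical trusted party. We show that arbitrarily small error is possible with no trusted party at all. From quantum-hard one-way functions we obtain any inverse-polynomial error $\varepsilon$, using $O(\varepsilon^{-3})$ secure computations. We then give an unconditional protocol in which one party risks nothing and the other risks $\varepsilon$, using $\exp((\pi^2/2+o(1))/\sqrt\varepsilon)$ messages. Finally, we prove that the constant $\pi^2/2$ is optimal among protocols that move the states whole.

# INTRODUCTION

Alice owns a quantum banknote, Bob owns another, and they would like to trade. Neither can keep a backup, so whoever sends first may be left with nothing. Aoun and Tarifi [1] called this the hostage exchange problem, and made it the central example of their quantum contracts. In their scheme each party keeps qubits entangled with those handed over, and retaliates against a cheater by measuring them. This cannot work as stated, since a local measurement does not change the state seen by the other party.

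The closest modern work is that of Chung, Lee, Raizes and Thyagarajan [2]. They call a protocol *valid-state preserving* if an honest party always ends with a state that passes one of the two verifiers. For unclonable states, they prove that no efficient complete protocol achieves this with negligible error, even with a classical trusted party [2, Theorem 4.14]. Their positive result needs a trusted party with quantum storage, as well as trusted preprocessing. They also describe a scheme of Sattath that stops a cheater from gaining both tokens but lets him lock the honest party's token. The quantum contract signing protocol of [3] relies on a third party too. Without one, the parties can toss a coin to decide who sends first, which gives error about $1/2$. We know of no earlier protocol that does better.

We prove three results.

- With quantum-hard one-way functions, every inverse-polynomial error is achievable in polynomial time (Theorem 1). The impossibility in [2] therefore cannot be extended beyond negligible error.
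- Every positive error is achievable against unbounded cheaters, with no assumption (Theorem 2).
- The message count of the second protocol has the optimal exponent among protocols that never split or encode the states (Theorem 3).

Several ingredients come from elsewhere. Hiding the round that matters is the main device of classical partial fairness [4]. Replacing one large rotation by many small ones comes from interaction-free measurement [5]. The second protocol adapts tools from weak coin flipping: Kitaev's dual certificates, Mochon's catalysts and polynomial weights [6], and explicit matrices for such weights [7]. Our lower bound follows Miller's use of complex analysis [8]. For coin flipping, Qiu and Gu [9] matched his bound $\exp(\Omega(1/\sqrt\varepsilon))$ up to a constant in the exponent.

# OVERVIEW OF FAIR EXCHANGE

## ITEMS AND TESTS

An *item register* has state space $\mathbb C|\varnothing\rangle\oplus\mathcal H_a\oplus\mathcal H_b$, where $|\varnothing\rangle$ means that it is empty. The direct sum is just a tag naming the original owner. Both parties can coherently apply two projective tests, $P_a$ on $\mathcal H_a$ and $P_b$ on $\mathcal H_b$. We put $P=P_a+P_b$ and call the states in its range *valid*. We write $S$ for the swap of two item registers, and note that $S$ commutes with $P\otimes P$.

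Alice starts with an item that passes $P_a$, and Bob with one that passes $P_b$. The items may be unknown, and may be entangled with other systems. Each party outputs one item register, even if the other stops responding.

*Definition:* A protocol is *complete* if an honest execution applies $S$ to the two inputs. Its completeness error is measured in trace distance. An honest party *loses* if his or her output fails the test $P$. The protocol is *$(\varepsilon_A,\varepsilon_B)$-fair* if honest Alice loses with probability at most $\varepsilon_A$ against any cheating Bob, and honest Bob loses with probability at most $\varepsilon_B$ against any cheating Alice.

This is valid-state preservation with explicit errors, since a party can read the tag to decide whether to accept or reject. It also gives a contract in the sense of [1]. If a cheater ends with both items and the honest party has not lost, then some item has been cloned. So for unclonable items an efficient cheater profits with at most the honest party's loss probability, plus a negligible term.

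## SECURE COMPUTATION WITH ABORT

In an *ideal call* to a quantum circuit, both parties submit registers and the circuit is applied. The cheater receives his output first. He then either lets the honest party receive hers, or aborts. If he aborts, whatever she submitted is gone.

We use the following known result ([10, 11], combined with [12]). *If quantum-hard one-way functions exist, every polynomial-size two-party quantum circuit has a polynomial-time protocol, with quantum messages and no setup, that implements the ideal call. That is, the honest execution is correct up to negligible error, and every efficient cheater has an efficient simulator in the ideal call. The real and simulated outputs are computationally indistinguishable, jointly with any outside system.*

By the usual hybrid argument, this remains true for polynomially many calls made one after another.

# A CONTRACT FROM ONE-WAY FUNCTIONS

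## BASIC IDEA

A single ideal call to $S$ is of no use, because the cheater can abort it. Instead, each party will submit the real item only rarely, so that a blind abort is unlikely to hit it. The cheater could still notice that his own item has changed, and abort then. We therefore let the items change only slightly each time both are submitted.

## THE PROTOCOL

Let $\kappa$ be the security parameter. Fix an integer $\ell\ge4$ and put $\theta=\pi/(2\ell)$. Define

$$U=\exp\big(i\theta\,(P\otimes P)S\big).$$

This unitary acts as $e^{i\theta S}$ on pairs of valid items, and as the identity on the orthogonal complement. It commutes with $P\otimes I$ and $I\otimes P$, and $\|U-I\|\le\theta$.

We use two circuits.

- **Deal** fills an $\ell\times\ell$ grid with independent uniform $\kappa$-bit passwords, and picks a uniform cell $(i,j)$. Alice receives $i$ and the passwords of row $i$. Bob receives $j$ and the passwords of column $j$.
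- **Turn** takes from each party a classical password, or a blank, and an item register. If the two passwords are equal and not blank, it applies $U$ to the registers. It returns each register to its sender and outputs nothing else.

The parties repeat the following *stage* $\ell$ times.

1. They call Deal.
2. They go through the $\ell^2$ cells in a fixed order, calling Turn once for each.
3. In a cell of her own row, Alice submits its password and her item, and takes the returned register as her item. In any other cell she submits a blank and an empty register, and ignores the result. Bob does the same with his column.

After an abort, or after the last stage, each party outputs the item he or she holds. The output is empty if the item was lost in the abort.

**Theorem 1.** *With ideal calls, the protocol is complete and $(\varepsilon,\varepsilon)$-fair against unbounded cheaters, where*

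$$\varepsilon=12/\ell+\ell^2 2^{-\kappa}.$$

*It makes $\ell^3+\ell$ calls. Suppose that quantum-hard one-way functions exist and the tests have polynomial-size circuits. Then for every polynomial $p$ there is a polynomial-time protocol, with no trusted party and no setup, that has negligible completeness error and is $(1/p(\kappa),1/p(\kappa))$-fair against efficient cheaters for large $\kappa$.*

## ANALYSIS

*Honest execution*

In each stage, $(i,j)$ is the only cell in which both parties submit a password. So $U$ is applied exactly $\ell$ times. On valid items $U^\ell=e^{i\pi S/2}=iS$, which is the swap up to a global phase.

*Cheating*

By symmetry we may let Bob be the cheater. Turn keeps Alice's item valid, so she loses only if Bob aborts in a cell of her row.

We first modify the experiment so that Turn never applies $U$ outside the cell $(i,j)$. This matters only if Bob submits the correct password in some cell $(i,q)$ with $q\ne j$. In the modified experiment those passwords are independent of everything he sees. The modification therefore changes any probability by at most $\ell^22^{-\kappa}$.

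Now fix a stage. Condition on reaching it, on Bob's output from Deal, and on his letting Deal finish. None of this depends on $i$, so $i$ is still uniform and independent of the joint state.

Purify that state and all later operations, including a record of where Bob aborts. Let $|\xi_i\rangle$ be the state at the end of the stage when Alice's row is $i$. Let $|\xi_0\rangle$ be the state obtained if $U$ is never applied in this stage. We leave Alice's item register in place in all these vectors, since the abort record and $i$ determine whether she loses.

A call that does not apply $U$ acts as the identity on both items, whether or not Alice has submitted hers. So $|\xi_i\rangle$ and $|\xi_0\rangle$ come from the same sequence of operations, except for one controlled application of $U$. Hence

$$\|\xi_i-\xi_0\|\le\theta .$$

Let $\Gamma_p$ be the projector onto "Bob aborted in row $p$ of this stage". These projectors are mutually orthogonal; let $\Gamma$ be their sum. The probability of an abort in this stage is $\gamma=\frac1\ell\sum_i\|\Gamma\xi_i\|^2$. Averaging $\|\Gamma\xi_0\|^2\le2\|\Gamma\xi_i\|^2+2\theta^2$ over $i$ gives $\|\Gamma\xi_0\|^2\le2\gamma+2\theta^2$. The probability that Alice loses in this stage is then

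$$\frac1\ell\sum_i\|\Gamma_i\xi_i\|^2\le\frac2\ell\|\Gamma\xi_0\|^2+2\theta^2\le\frac{4\gamma}\ell+\Big(2+\frac4\ell\Big)\theta^2 .$$

Remove the conditioning and add over the $\ell$ stages. Bob aborts at most once, so his abort probabilities sum to at most 1. The total is at most

$$\frac4\ell+3\ell\theta^2=\frac{4+3\pi^2/4}{\ell}<\frac{12}\ell .$$

For the last assertion, take $\ell=24\,p(\kappa)$. Approximate the circuits to negligible error, and replace each ideal call by its protocol. Losing is an efficiently testable event, so its probability changes negligibly. ∎

# AN UNCONDITIONAL CONTRACT

## BASIC IDEA

In the second protocol Bob acts as a vending machine: given a valid item, he hands back the one he holds. He is never empty-handed, so all the risk falls on Alice.

She keeps most of her amplitude at home and lets a small part travel back and forth. Interference with the travelling part gradually draws the rest through the exchange. If Bob disturbs it, the amplitude at home goes instead to an outcome in which Alice halts with her item. The next lemma supplies the interferometer.

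## TWO INTERPOLATION MATRICES

Take a small $h>0$, and set

$$m=\lceil h^{-1}\ln(1/h)\rceil,\qquad n=2m,\qquad s_j=\cosh\big((j-\tfrac12)h\big)\quad(1\le j\le n).$$

Let $\delta>0$ be the unique solution of

$$\sum_{j=1}^n\arctan\frac{\sqrt\delta}{s_j}=\frac\pi2. \tag{1}$$

Since $s_j\ge1$, each term lies between $(\arctan\sqrt\delta)/s_j$ and $\sqrt\delta/s_j$. Also $h\sum_j1/s_j\to\int_0^\infty du/\cosh u=\pi/2$ as $h\to0$. Therefore $\delta=(1+o(1))h^2$.

Put $x_0=\delta$, and $x_j=s_j^2+\delta\ge1$ for $j\ge1$. Alice has a *label register* with basis $|0\rangle,\dots,|n\rangle$, on which we define

$$Z=\sum_{j=0}^n x_j|j\rangle\langle j| .$$

Let $\mathcal L_o$ be the span of the odd labels, and $\mathcal L_e$ the span of the positive even labels. We call a linear map $T$ *safe* if $\|Ty\|\le\|y\|$ and $\langle Ty|Z|Ty\rangle\le\langle y|Z|y\rangle$ for every $y$ in its domain.

**Lemma 1.** *There are safe maps $T_1:\mathcal L_o\to\mathcal L_e$ and $T_2:\mathbb C|0\rangle\oplus\mathcal L_e\to\mathcal L_o$, and vectors $v_o\in\mathcal L_o$ and $v_e\in\mathcal L_e$, such that*

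$$T_1v_o=v_e,\qquad T_2(|0\rangle+v_e)=v_o,\qquad\|v_o\|^2=\|v_e\|^2+1,$$

$$\langle v_o|Z|v_o\rangle\le\delta\,m\,e^{\pi^2/(2h)} .$$

*Proof.* For a set $J$ of labels, let $\omega_j^J=\prod_{k\in J\setminus\{j\}}(x_k-x_j)^{-1}$. A polynomial $F$ of degree less than $|J|$ has the partial fraction expansion

$$\frac{F(z)}{\prod_{k\in J}(x_k-z)}=\sum_{j\in J}\frac{\omega_j^JF(x_j)}{x_j-z}.$$

Let $c$ be the coefficient of $z^{|J|-1}$ in $F$. Setting $z=0$, and then letting $z\to\infty$, gives

$$\sum_{j\in J}\frac{\omega_j^JF(x_j)}{x_j}=\frac{F(0)}{\prod_{k\in J}x_k},\qquad\sum_{j\in J}\omega_j^JF(x_j)=(-1)^{|J|-1}c. \tag{2}$$

To a real polynomial $g$ we associate the vector with coordinates

$$g^J_j=\sqrt{|\omega_j^J|/x_j}\;g(x_j),\qquad j\in J.$$

Our maps will be real, so it is enough to check safety on real vectors.

For $T_1$, take $J=\{1,\dots,n\}$ and $\deg g\le m-1$. The $m$ odd coordinates of $g^J$ are arbitrary and determine $g$. Let $T_1$ send them to the even coordinates. Here $\omega_j^J$ is positive exactly for odd $j$. Apply (2) to $F=g^2$, for which $c=0$. The first identity says that $T_1$ lowers the squared norm by $g(0)^2/\prod_{k\ge1}x_k$. The second says that it preserves the form $Z$.

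For $T_2$, take $J'=\{0,\dots,n\}$ and $\deg g\le m$. Let $T_2$ send the $m+1$ even coordinates of $g^{J'}$, including coordinate 0, to the odd ones. Now $\omega_j^{J'}$ is positive exactly for even $j$. For $F=g^2$ both right-hand sides in (2) are nonnegative, because $n$ is even. So $T_2$ is safe.

To obtain the vectors, define real polynomials $E$ and $D$, of degrees $m$ and $m-1$, by

$$\prod_{k=1}^n(s_k-s)=E(s^2+\delta)-s\,D(s^2+\delta).$$

Substituting $s=0$ and $s=\pm s_j$ gives

$$E(x_0)=\prod_ks_k,\qquad E(x_j)=s_jD(x_j),\qquad D(x_j)=\prod_{k\ne j}(s_k+s_j).$$

Substituting $s=i\sqrt\delta$ and using (1) gives $\delta D(0)^2=\prod_{k\ge1}x_k$.

Let $v=\sqrt\delta\,D^J$, with odd part $v_o$ and even part $v_e$. Then $T_1v_o=v_e$, and the squared norm drops by exactly 1. We also have $|\omega_j^{J'}|=|\omega_j^J|/s_j^2$ for $j\ge1$, and $\omega_0^{J'}=\prod_ks_k^{-2}$. Hence $\sqrt\delta\,E^{J'}=|0\rangle+v$, which shows that $T_2(|0\rangle+v_e)=v_o$.

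It remains to bound

$$x_jv_j^2=\delta\prod_{k\ne j}\frac{s_k+s_j}{|s_k-s_j|}=\delta\prod_{k\ne j}\coth\frac{(j+k-1)h}2\,\coth\frac{|j-k|h}2 .$$

For fixed $j$, each positive integer occurs at most twice among the numbers $j+k-1$ and $|j-k|$. The function $\ln\coth(u/2)$ is positive and decreasing, and its integral over $(0,\infty)$ is $\pi^2/4$. So the product is at most

$$\prod_{l\ge1}\coth^2(lh/2)\le e^{\pi^2/(2h)}.$$

Summing over the $m$ odd labels finishes the proof. ∎

## THE PROTOCOL

Bob's rule is always the same. When a register arrives, he applies

$$(P\otimes P)S+(I-P\otimes P)$$

to it and his own item register, and sends it back.

Alice uses two operations. In both, to *halt* means to stop and output her item register.

- **Visit($c$)**, for $c\in\{a,b\}$. Controlled on the label being nonzero, she swaps her item into an empty register $M$. She sends $M$ to Bob. When it returns she makes the two-outcome measurement with accepting projector $|0\rangle\langle0|\otimes I+(I-|0\rangle\langle0|)\otimes P_c$ on the label and $M$. If it accepts, she repeats the controlled swap and discards $M$. If it rejects, or nothing returns, she halts.
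- **Filter($K$)**, for a contraction $K$. She measures the label with operators $K$ and $\sqrt{I-K^\dagger K}$, and halts on the second outcome.

For $y_0\in\mathbb C$, $y_o\in\mathcal L_o$, $y_e\in\mathcal L_e$ and $k\ge1$, define

$$K(y_0|0\rangle+y_o)=y_0|0\rangle+T_1y_o,$$

$$K_k(y_0|0\rangle+y_e)=\sqrt{1-1/k}\;y_0|0\rangle+T_2\big(y_0|0\rangle/\sqrt k+y_e\big).$$

Both maps are zero on the remaining labels. They are safe by Lemma 1, since the ranges of $T_1$ and $T_2$ do not involve label 0.

Let $N=\lceil(m/h)\,e^{\pi^2/(2h)}\rceil$. Alice proceeds as follows.

1. She prepares the label in the state proportional to $\sqrt N\,|0\rangle+v_o$.
2. For $k=N,N-1,\dots,1$, she performs Visit($b$), Filter($K$), Visit($a$), Filter($K_k$).
3. She performs Visit($b$) and halts.

**Theorem 2.** *The protocol is complete and $((1+h)\delta,\,0)$-fair against unbounded cheaters. Hence, as $\varepsilon\to0$, there are complete $(\varepsilon,0)$-fair protocols with*

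$$\exp\Big(\big(\tfrac{\pi^2}2+o(1)\big)\big/\sqrt\varepsilon\Big)$$

*messages.*

The honest parties use the tests only as black boxes, a constant number of times per message. In particular, they are never asked to prepare a valid item themselves.

## ANALYSIS

*Honest execution*

Let $|\Phi\rangle$ be the input state, purified if necessary. We omit a fixed normalizing factor. Suppose that cycle $k$ begins in the state $(\sqrt k\,|0\rangle+v_o)\otimes|\Phi\rangle$, as it does for $k=N$.

Visit($b$) accepts with certainty and produces

$$\sqrt k\,|0\rangle\otimes|\Phi\rangle+v_o\otimes S|\Phi\rangle .$$

Filter($K$) either halts or replaces $v_o$ by $v_e$. Its halting operator annihilates $|0\rangle$, so a halt leaves the items exactly in the state $S|\Phi\rangle$. Otherwise Visit($a$) accepts with certainty and produces $(\sqrt k\,|0\rangle+v_e)\otimes|\Phi\rangle$.

Filter($K_k$) maps the label to $\sqrt{k-1}\,|0\rangle+v_o$. This vector has the same norm, so Alice does not halt here, and the next cycle begins in the required form. After the last cycle the label is $v_o$, and step 3 swaps the items. Every honest run thus ends in $S|\Phi\rangle$.

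*Cheating Alice*

Bob's unitary commutes with the test $P$ on his own register. His item stays valid whatever she sends.

*Cheating Bob*

Let $\rho$ be the unnormalized state of the label on the executions that have not halted. Consider

$$\Lambda=\Pr[\text{Alice has halted and lost}]+\operatorname{tr}(Z\rho).$$

Between operations, Alice's item register is valid on all these executions. Indeed, an accepted visit leaves either her previous item or one that has just passed a test, and a filter acts only on the label.

A filter cannot increase $\Lambda$, because its halting outcome causes no loss and its other operator is safe.

During a visit Bob has no access to the label, and Alice's operations commute with every $|j\rangle\langle j|$. The probability of each label is therefore just divided between continuing and halting. A halt with label 0 causes no loss, as the item stayed at home. A halt of probability $w$ with label $j\ge1$ adds at most $w$ to the first term of $\Lambda$, and removes $x_jw\ge w$ from the second. So a visit cannot increase $\Lambda$ either.

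Alice's probability of losing is thus at most the initial value of $\Lambda$, which is

$$\frac{N\delta+\langle v_o|Z|v_o\rangle}{N+\|v_o\|^2}\le(1+h)\delta .$$

There are at most $4N+3$ messages, counting a notice that Alice has halted. Since $\delta=(1+o(1))h^2$, we may take $h=(1-o(1))\sqrt\varepsilon$, and the theorem follows. ∎

# THE COST OF MOVING ITEMS WHOLE

## THE MODEL

A *whole-item protocol* uses finitely many item registers and work qubits. Its messages may contain both, and all item registers other than the inputs start empty. The honest parties may apply three kinds of gate:

1. any unitary on work qubits;
2. a swap of two item registers, controlled by a work qubit;
3. a flip of a work qubit, controlled by $P_a$ or $P_b$ on an item register.

Measurements are deferred using work qubits. Whatever a party does after the other stops must also consist of these gates. The protocol of Theorem 2 is of this kind. That of Theorem 1 is not, because secure computation encodes the items.

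**Theorem 3.** *Suppose that a whole-item protocol has completeness error at most $\varepsilon$, and is $(\varepsilon_A,\varepsilon_B)$-fair against unbounded cheaters with $\varepsilon_A+\varepsilon_B\le\varepsilon$. Then it uses at least*

$$\exp\Big(\big(\tfrac{\pi^2}2-o(1)\big)\big/\sqrt\varepsilon\Big)$$

*messages, as $\varepsilon\to0$.*

Thus Theorem 2 has the optimal exponent in this model, however the risk is shared. We first turn a protocol into a signed measure, and then show that the measure must be large.

## POSSIBLE ATTACKS

Fix pure inputs $\alpha$ and $\beta$. The gates preserve the subspace in which one item register holds $\alpha$, another holds $\beta$, and the rest are empty. We work in this subspace.

Write the honest execution as $\psi_t=U_t\psi_{t-1}$ for $1\le t\le r$. Here $U_t$ acts on the message and on the private registers of the party sending message $t$. By adding one ignored message at the end, we may assume that the outputs are then in private registers.

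Each item lies with Alice, in the message, or with Bob. This gives nine *patterns*, with orthogonal projectors $\Pi$. Put $\Delta(\rho)=\sum_\Pi\Pi\rho\Pi$. Let $Q$ be the pattern in which Alice has $\beta$ and Bob has $\alpha$. Let $R$ be the sum of the seven patterns in which some party has no item.

Either party can control an operation on the pattern, just before sending or just after receiving. He tests his own registers and the message, and the remaining location is determined. Consider a cheater who is honest except that he applies such controlled operations to a private ancilla, and may stop.

Let $\rho_t$ and $\sigma_t$ be the unnormalized states of the protocol's registers when he continues and when he stops at time $t$. He can realize any positive semidefinite solution of

$$\Delta(\rho_0+\sigma_0)=|\psi_0\rangle\langle\psi_0|,\qquad\Delta(\rho_t+\sigma_t)=\Delta(U_t\rho_{t-1}U_t^\dagger). \tag{3}$$

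To see this, purify $\rho_t+\sigma_t$ by an ancilla that includes a continue/stop flag. Within each pattern, this vector and the current one have the same reduced state. They therefore differ by an isometry on the ancilla, which he applies controlled on that pattern.

Both Alice and Bob can realize the same solution. A party who has no item when the other stops must lose. Hence

$$\sum_t\operatorname{tr}(R\sigma_t)\le\varepsilon_A+\varepsilon_B\le\varepsilon$$

for every solution of (3).

The dual of this semidefinite program asks for Hermitian operators $Z_t$ with

$$Z_t=\Delta(Z_t),\qquad Z_t\ge R,\qquad Z_{t-1}\ge U_t^\dagger Z_tU_t, \tag{4}$$

and minimizes $\langle\psi_0|Z_0|\psi_0\rangle$. The primal is feasible, and $Z_t=(r+2-t)I$ is strictly feasible for the dual. So there is no duality gap, and we may fix a solution of (4) with

$$\langle\psi_0|Z_0|\psi_0\rangle\le\eta:=\varepsilon+\varepsilon^2 .$$

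## FROM A PROTOCOL TO A MEASURE

If Alice sends message $t$, let $G_t$ be the projector onto "Bob's private registers hold exactly $\alpha$". If Bob sends it, let $G_t$ be the projector onto "Alice's private registers hold exactly $\beta$". In both cases $G_t=Q+R_t$ for a single pattern $R_t\le R$. Moreover, $G_t$ commutes with $U_t$, $Z_{t-1}$ and $Z_t$.

Define a finitely supported signed measure $\nu$ by requiring, for every function $f$,

$$\int f\,d\nu=\sum_{t=1}^r\Big(\langle\psi_{t-1}|R_tf(Z_{t-1})|\psi_{t-1}\rangle-\langle\psi_t|R_tf(Z_t)|\psi_t\rangle\Big).$$

By (4) it is supported on $[1,\infty)$. Its total variation is at most $2r$. Step $t$ conserves the expectation of $G_t$, so the total mass of $\nu$ is

$$\langle\psi_r|Q|\psi_r\rangle-\langle\psi_0|Q|\psi_0\rangle\ge1-\varepsilon .$$

Now take $f(x)=x/(\lambda+x)$ with $\lambda>0$. This function is operator monotone, so

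$$Y_t=f(Z_{t-1})-U_t^\dagger f(Z_t)U_t\ge0 .$$

It also commutes with $G_t$, which gives $0\le G_tY_t\le Y_t$. Since $Q\psi_0=0$, the terms containing $Q$ telescope, and

$$\int f\,d\nu=\sum_t\langle\psi_{t-1}|G_tY_t|\psi_{t-1}\rangle+\langle\psi_r|Qf(Z_r)|\psi_r\rangle .$$

The right-hand side is nonnegative. Dropping $G_t$ and $Q$ can only increase it, and it then telescopes to $\langle\psi_0|f(Z_0)|\psi_0\rangle$. By concavity this is at most $f(\eta)$. We have shown that

$$0\le H(\lambda):=\int\frac{x}{\lambda+x}\,d\nu(x)\le\frac\eta{\lambda+\eta}\qquad(\lambda>0). \tag{5}$$

Theorem 3 now follows from the next lemma.

**Lemma 2.** *Let $\nu$ be a finitely supported signed measure on $[1,\infty)$ that has mass at least $1-\eta$ and satisfies (5). Then its total variation $V$ satisfies $\sqrt\eta\,\ln V\ge\pi^2/2-o(1)$ as $\eta\to0$.*

*Proof.* Suppose not. Then for some $0<\tau<\pi$ there is a sequence of such measures with $\eta\to0$ and $\sqrt\eta\,\ln V\le\pi\tau/2$.

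Put $F(u)=H(\sinh^2u)$. Writing $x=\cosh^2v$, we have $x+\sinh^2u=\cosh(u+v)\cosh(u-v)$. Also $|\cosh z|\ge|\cos(\operatorname{Im}z)|\cosh(\operatorname{Re}z)$. Together these give

$$|x+\sinh^2u|\ge x\cos^2(\operatorname{Im}u).$$

So $F$ is analytic on the strip $|\operatorname{Im}u|\le q:=\pi/2-\sqrt\eta$, and is bounded there by $V/\sin^2\sqrt\eta$. On the real axis $|F|\le1$. The three-lines theorem yields

$$|F(\sqrt\eta\,z)|\le\big(V/\sin^2\sqrt\eta\big)^{\sqrt\eta\,|\operatorname{Im}z|/q}\le e^{(\tau+o(1))|\operatorname{Im}z|}$$

whenever $|\operatorname{Im}z|\le q/\sqrt\eta$.

By Montel's theorem, a subsequence of the functions $F(\sqrt\eta\,z)$ converges locally uniformly to an even entire function. Write the limit as $\varphi(z^2)$, with $\varphi$ entire. The bound above, the mass condition and (5) give

$$|\varphi(\zeta)|\le e^{\tau\sqrt{|\zeta|}},\qquad\varphi(0)=1,\qquad0\le\varphi(\zeta)\le\frac1{1+\zeta}\quad(\zeta\ge0).$$

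Now let $g(w)=2w^2\varphi(w^2-1)-1$. This is a real, even, entire function of exponential type at most $\tau$. It satisfies $g(0)=-1$, $g(1)=1$, and $|g(w)|\le1$ for real $|w|\ge1$. Hence $B=\sup_{\mathbb R}|g|$ is attained at some $w_0\in[0,1]$.

We use the Duffin–Schaeffer inequality [13]: a real entire function $g$ of exponential type at most $\tau$, bounded by $B$ on the real line, satisfies $g'^2+\tau^2g^2\le\tau^2B^2$ there. It implies that $\vartheta=\arccos(g/B)$ is $\tau$-Lipschitz. We have $\vartheta(w_0)\in\{0,\pi\}$ and $\vartheta(0)+\vartheta(1)=\pi$. In either case

$$\pi=|\vartheta(0)-\vartheta(w_0)|+|\vartheta(1)-\vartheta(w_0)|\le\tau w_0+\tau(1-w_0)=\tau ,$$

which is a contradiction. ∎

# CONCLUSION

Two parties can trade verifiable quantum states with as little risk as they like, and with nobody to mediate. One-way functions make the cost polynomial in $1/\varepsilon$. For unconditional protocols that move the items whole, the logarithm of the optimal number of messages is $(\pi^2/2+o(1))/\sqrt\varepsilon$.

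*Drawbacks*

Our guarantee is only as fine as the tests. For a rank-one test it identifies the state exactly, and for a banknote it says that the note is good. If a test accepts a larger subspace, a cheater may alter the state within that subspace. We therefore do not claim the stronger simulation-based security that [2] obtains with a trusted party. We have also assumed noiseless channels and memories.

Several questions remain. Can simulation-based security be had with small error and no trusted party? Is the exponent 3 in Theorem 1 the best possible? Can splitting the items beat Theorem 3 without a computational assumption?
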